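\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\Mg[1]{\overline{\mathcal{M}}_{#1}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\m{\mathbf{m}}
\def\irr{\mathrm{irr}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Root stacks of $\Mg{g,n}$ with nef cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\geq 1$, the stack of $m$-th roots of the boundary of $\Mg{g,n}$ has nef cotangent bundle if and only if $m\geq 6$, in every characteristic prime to $m$. Over $\CC$, it is hyperbolic if and only if $m\geq 7$.
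\end{abstract}
\maketitle

\section{Introduction}

Looijenga \cite{Lo}, Pikaart and de Jong \cite{PdJ}, and Boggi and Pikaart \cite{BP} used level structures to cover $\Mg{g,n}$ by smooth projective varieties ramified only over the boundary. We determine how much ramification is needed for such a cover to have nef cotangent bundle, or to be hyperbolic. The cotangent bundle is nef as soon as the order of ramification is at least $6$ along $\Delta_\irr$ and at least $3$ along the other boundary divisors (Theorem \ref{T:nef}). For hyperbolicity, the corresponding numbers are $7$ and $4$ (Theorem \ref{T:hyperbolic}). All four numbers are optimal whenever $g\geq 1$ and $g+n\geq 4$. As a further application, we prove an inequality of Szpiro's type in which fibers with sufficiently thick nodes are not counted (Theorem \ref{T:szpiro}).

The local structure of these covers is described by root stacks, whose definition we recall from \cite{MO}. An {\em order vector} $\m$ assigns to each irreducible boundary divisor of $\Mg{g,n}$ a positive integer invertible in the base field. At a point of $\Mg{g,n}$, every node $e$ of the corresponding curve has a smoothing parameter $t_e$, and it receives an order $m_e$ from the divisor $t_e=0$. The stack $\Mg{g,n}[\m]$ is obtained, \'etale locally, by adjoining roots $s_e=t_e^{1/m_e}$ and dividing by $\prod_e\mu_{m_e}$. It is a smooth proper Deligne--Mumford stack. We write $\Mg{g,n}[m_0,m_1]$ when the order is $m_0$ along $\Delta_\irr$ and $m_1$ along all other boundary divisors. The fundamental groups of these orbifolds are the quotients of mapping class groups by powers of Dehn twists; see \cite{EF}.

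The case of infinite order is classical: the bundle $\Omega^1(\log\Delta)$ is nef by the results of Szpiro \cite{Sz} and Koll\'ar \cite{Ko}. For finite order, the closest work that we know is transcendental. Nadel \cite{Na} and Deng \cite{De} obtain hyperbolicity modulo the boundary on sufficiently deep covers. Brunebarbe \cite{Br} shows that for abelian level greater than $12g$ every subvariety of the interior has big cotangent bundle. These results do not give nefness or a bound independent of the genus, and they do not apply in positive characteristic. Over $\CC$, Miyaoka's inequality yields canonical class inequalities that improve with the thickness of the nodes \cite{TTZ}, but these control only the direction tangent to a given algebraic curve. For $(g,n)=(0,5)$, the stacks above are covered by Hirzebruch's surfaces, whose cotangent bundles were studied by Sommese \cite{So}.

As in \cite{Sz}, we regard a negative quotient of the cotangent bundle as an extension class on a fibered surface. The new point is that the root structure replaces the relative dualizing class $\omega$ by a class $\omega-f$, where $f$ is a piecewise linear function on the dual graphs with slopes $\pm1/3$. In Section \ref{S:surface} we show that, on average over the possible choices of $f$, this class is still nef when $g\geq3$, and fails to be nef by a controlled amount when $g=2$. Bogomolov's theorem, used in the manner of Reider \cite{Re}, then rules out the extension. Marked points and curves lying in the boundary are reduced to this case in Section \ref{S:cotangent}.

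The base field is algebraically closed, of any characteristic $p\geq0$ except in Section \ref{S:hyperbolic}.

\section{Positivity on a fibered surface}
\label{S:surface}

Let $B$ be a smooth projective curve and $\C\to B$ a family of stable curves of genus $g\geq2$ with smooth generic fiber $C$. A node $e$ of a fiber has a formal equation $xy=t^{\ell_e}$, where $t$ is a local parameter on $B$. We call $\ell_e$ the {\em thickness} of $e$, and assume that all thicknesses are divisible by $6$. Let $\pi\colon S\to B$ be the minimal resolution of $\C$. Denote by $\omega$ its relative dualizing class and by $F$ the class of a fiber. Set $d=2g-2$ and $\kappa=\omega^2$. Then $\kappa\geq0$, because $\kappa=12\lambda-\delta$ is ample on the coarse space of $\Mg{g}$ \cite{Mu}.

Let $\Gamma$ be the disjoint union of the dual graphs of the singular fibers of $\C$, with the edge $e$ given length $\ell_e$. The components $C_z$ of the singular fibers of $S$ correspond to the integer points $z\in\Gamma$. We identify a $\QQ$-divisor $\sum u(z)C_z$ with the function $u$ on $\Gamma$ obtained by linear interpolation. Then $u\cdot C_z$ is the sum of the outgoing slopes of $u$ at $z$, and
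\[
u\cdot u=-\int_\Gamma (u')^2.
\]
We attach to every edge $e$ two functions $f_e$ and $r_e$, both zero on the graphs of the fibers not containing $e$.
\begin{enumerate}
\item If $e$ is nonseparating, both functions vanish outside $e$. At the point $z\in[0,\ell_e]$ of $e$,
\[
f_e=\tfrac13\min(z,\ell_e-z),\qquad r_e=z(\ell_e-z)/\ell_e .
\]
\item If $e$ is separating, let $a_ed$ and $b_ed$ be the degrees of $\omega$ on its first and second sides, so that $a_e+b_e=1$. The function $r_e$ is linear on $e$, equal to $b_e^2\ell_e$ on the first side, and equal to $a_e^2\ell_e$ on the second. The function $f_e$ is linear on $e$, equal to $\ell_e/3$ on one {\em chosen} side, and zero on the other.
\end{enumerate}
Set $f=\sum_e f_e$. We denote by $\Av$ the average over the choices of sides, made independently, in which the first side of $e$ has probability $\alpha_e=b_e^2/(a_e^2+b_e^2)$. For every edge,
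\begin{equation}\label{E:two-thirds}
\Av f_e\leq \tfrac23\, r_e .
\end{equation}
This is clear if $e$ is nonseparating. If $e$ is separating, then $\Av f_e=r_e/(3a_e^2+3b_e^2)$ and $a_e^2+b_e^2\geq1/2$.

The following form of the Hodge index theorem goes back to Szpiro \cite{Sz} and Zhang \cite{Zh}. For a section $\sigma$ of $\pi$, we write $r_e(\sigma)$ for the value of $r_e$ at the component in which $\sigma$ meets the fiber containing $e$.

\begin{lemma}\label{L:section}
Every section $\sigma$ satisfies
\[
\omega\cdot\sigma\geq\frac{\kappa}{4g(g-1)}+\frac{g-1}{g}\sum_e r_e(\sigma).
\]
\end{lemma}
\begin{proof}
Choose $u$ so that $D=\sigma-\omega/d+u$ is orthogonal to all components of fibers. By the Hodge index theorem and the equality $\sigma^2=-\omega\cdot\sigma$,
\[
0\geq D^2=-\frac{g}{g-1}\,\omega\cdot\sigma+\frac{\kappa}{d^2}+\int_\Gamma(u')^2 .
\]
It remains to check that $\int_e(u')^2\geq r_e(\sigma)$. If $e$ is separating, sum the equations $D\cdot C_z=0$ over all $z$ on one side of a non-integer point of $e$. At that point, $|u'|$ is $a_e$ or $b_e$ according as the side away from $\sigma$ is the first or the second. Hence equality holds. If $e$ is nonseparating, we may assume that $\sigma$ meets the component at an interior point $z$ of $e$. The slope of $u$ on $e$ is then constant except for a jump of size $1$ at $z$. For some $c$, the integral is therefore $c^2z+(1-c)^2(\ell_e-z)$, which is at least $z(\ell_e-z)/\ell_e$.
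\end{proof}

\begin{prop}\label{P:surface}
For every choice of sides, $\omega-f$ is $\pi$-nef. For every irreducible curve $H\subset S$ dominating $B$, we have
\[
\Av\,(\omega-f)\cdot H\geq\beta\kappa\,(F\cdot H)
\qquad\text{and}\qquad
\Av\bigl((\omega-f)^2\bigr)\geq\gamma\kappa,
\]
where $(\beta,\gamma)=\bigl(\frac1{4g(g-1)},\frac2{3g}\bigr)$ if $g\geq3$, and $(\beta,\gamma)=\bigl(-\frac1{12},\frac49\bigr)$ if $g=2$.
\end{prop}

\begin{remark}
On the normalization of a component of a stable fiber without separating nodes, $\omega-f$ is the log canonical class with weight $2/3$ at the preimages of the nodes. No smaller weight is nef on a three-pointed rational curve.
\end{remark}

\begin{proof}
The function $f$ is concave on each edge, so $\omega-f$ is non-negative on the exceptional curves of $S\to\C$. Any other component of a singular fiber, of genus $h$ and with $k$ nodes, has $(\omega-f)$-degree at least $2h-2+k-k/3$. This is non-negative by stability.

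The divisors $\omega$ and $f$ are compatible with finite base change followed by minimal resolution. For the first inequality, we may therefore assume that $H$ is a section. Put $\bar f=\Av f$.

\smallskip
{\em Case of $g\geq3$.} Since $(g-1)/g\geq2/3$, the first inequality follows from Lemma \ref{L:section} and \eqref{E:two-thirds}. Thus $\omega-\bar f-\beta\kappa F$ is nef, and its square is non-negative:
\[
(\omega-\bar f)^2\geq\kappa/g.
\]
As $\bar f\cdot\bar f\leq0$, this also gives $\omega\cdot\bar f\leq d\kappa/(4g)$. For a separating edge,
\[
\omega\cdot\Av f_e=\frac{d\ell_e}{3}\bigl(\alpha_ea_e+(1-\alpha_e)b_e\bigr)\geq\frac{d\ell_e}3\,\alpha_e(1-\alpha_e),
\]
while $\omega\cdot f_e=0$ for a nonseparating one. Hence $\sum\alpha_e(1-\alpha_e)\ell_e\leq3\kappa/(4g)$, where the sum runs over the separating edges. On such an edge, the slope of $f$ has variance $\frac49\alpha_e(1-\alpha_e)$. It follows that
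\[
\Av\bigl((\omega-f)^2\bigr)=(\omega-\bar f)^2-\frac49\sum\alpha_e(1-\alpha_e)\ell_e\geq\frac{2\kappa}{3g}.
\]

{\em Case of $g=2$.} Let $\delta_0$ and $\delta_1$ be the total thicknesses of the nonseparating and of the separating nodes. The relation $10\lambda=\delta_0+2\delta_1$ on $\Mg2$ gives $5\kappa=\delta_0+7\delta_1$. All separating edges have $a_e=b_e=1/2$, so $r_e\leq\ell_e/4$ for every $e$. Lemma \ref{L:section} and \eqref{E:two-thirds} now give
\[
(\omega-\bar f)\cdot H\geq\frac\kappa8-\frac{\delta_0+\delta_1}{24}\geq-\frac{\kappa}{12}.
\]
Finally, for every choice of sides,
\[
(\omega-f)^2=\kappa-\frac23\delta_1-\frac19(\delta_0+\delta_1)=\frac49\kappa. \qedhere
\]
\end{proof}

We will combine this with the following theorem of Bogomolov \cite{Bo} for $p=0$ and Shepherd-Barron \cite{SB} for $p>0$. If a rank $2$ bundle on a smooth projective surface has $c_1^2>4c_2$, then some iterated Frobenius pullback $\mathcal G$ of it has an invertible subsheaf $A$ such that $2A-c_1(\mathcal G)$ is big. When $p=0$, a Frobenius pullback means the bundle itself.

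\begin{definition}
Let $v\in H^1(C,\omega_C^{-1})$. A $\QQ$-divisor $N=\omega-V$, with $V$ supported in fibers, is {\em adapted to $v$} if $v$ is the restriction of a class in $H^1\bigl(S,\omega^{-1}(\lfloor V\rfloor)\bigr)$.
\end{definition}

\begin{lemma}\label{L:reider}
Suppose that $v\neq0$ and that some divisor adapted to $v$ has positive square. Then there is an effective horizontal $\QQ$-divisor $Z$ on $S$, with $\theta:=(Z\cdot F)/d$ in the interval $(0,1/2)$, such that
\begin{equation}\label{E:reider}
(1-2\theta)\,N\cdot Z+\theta^2N^2\leq0
\end{equation}
for every $\pi$-nef divisor $N$ adapted to $v$. If $g=2$, then $\theta\geq1/4$.
\end{lemma}
\begin{proof}
Let $0\to\O_C\to E\to\omega_C\to0$ be the extension defined by $v$. Given an adapted $N=\omega-V$, choose a generically finite morphism $\nu\colon Y\to S$ from a smooth projective surface on which $\nu^*V$ is integral. To find one, extract roots of finitely many local equations and resolve. Since $\nu^*\lfloor V\rfloor\leq\nu^*V$, the pullback of $E$ extends to a bundle
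\[
0\to\O_Y\to\mathcal E\to\O_Y(\nu^*N)\to0,
\]
with $c_1(\mathcal E)=\nu^*N$ and $c_2(\mathcal E)=0$.

First take $N$ with $N^2>0$. A big class is positive on $\nu^*F$, so the theorem above shows that $E$ becomes unstable on a finite cover of $C$. Separable covers preserve semistability. Hence the pullback of $E$ by the $q$-power Frobenius is unstable for some $q$, which we take to be minimal; here $q=1$ if $p=0$. The maximal destabilizing subbundle $A$ is defined over the function field of $B$. It has degree greater than $qd/2$, and so maps nontrivially to $\omega_C^q$. Write $A=\omega_C^q(-qZ)$ and denote the closure of $Z$ in $S$ by the same letter. Then $\theta<1/2$, and $Z$ depends only on $v$.

If $q=1$, then $Z$ is integral, and is nonzero because $v\neq0$. Thus $1\leq\deg Z<g-1$, which forces $g\geq3$. If $q>1$, minimality implies that $A$ is not preserved by the canonical connection of a Frobenius pullback. Its second fundamental form is a nonzero map $A\to\omega_C^{q+1}\otimes A^{-1}$. Comparing degrees gives $q(1-2\theta)\leq1$, so $\theta\geq1/4$.

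Now let $N$ be any $\pi$-nef adapted divisor, with its own $Y$ and $\mathcal E$. We suppress $\nu^*$ from the notation. Extend $A$ to a saturated invertible subsheaf of the $q$-power Frobenius pullback of $\mathcal E$. Its class is $q(N-Z')$, where $Z'$ is effective and agrees with $Z$ on the generic fiber. The vanishing of $c_2$ gives $(N-Z')\cdot Z'\leq0$. Since $Z'-\theta N$ is orthogonal to $F$, the Hodge index theorem gives $(Z'-\theta N)^2\leq0$. Adding these inequalities, we find that on $Y$
\[
(1-2\theta)\,N\cdot Z'+\theta^2N^2\leq0 .
\]
The divisor $\nu_*Z'/\deg\nu$ is the sum of $Z$ and an effective vertical divisor. As $N$ is $\pi$-nef, \eqref{E:reider} follows from the projection formula.
\end{proof}

\section{The cotangent bundle of $\Mg{g,n}[\m]$}
\label{S:cotangent}

\subsection{Logarithmic forms with small residues}
Let now $(g,n)$ be any pair with $2g-2+n>0$. Consider a generically smooth family $\phi\colon B\to\Mg{g,n}$ whose thicknesses are divisible by $6$. Set
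\begin{equation}\label{E:weights}
w_e=\ell_e/6\ \text{ if $e$ is nonseparating},\qquad w_e=\ell_e/3\ \text{ if $e$ is separating}.
\end{equation}
Let $\Omega_\phi\subset\phi^*\Omega^1(\log\Delta)$ be the subsheaf generated by $\phi^*\Omega^1$ and, near each singular fiber, by the forms $t^{w_e}\,dt_e/t_e$. Equivalently, $\Omega_\phi$ consists of the sections whose residue at each $e$, an element of $\O_B/(t^{\ell_e})$, is divisible by $t^{w_e}$.

The formation of $\Omega_\phi$ commutes with finite base change. If $\phi'$ is obtained from $\phi$ by forgetting marked points, then pullback of forms maps $\Omega_{\phi'}$ into $\Omega_\phi$. Indeed, a smoothing parameter pulls back, up to a unit, to a product of smoothing parameters of nodes of the same type, separating or not.

\begin{prop}\label{P:interior}
The bundle $\Omega_\phi$ is nef. If $n=0$, every line bundle $L$ receiving a nonzero map from $\Omega_\phi$ satisfies $\deg L\geq\kappa/c_g$, where $c_2=72$ and $c_g=6g(g-1)$ for $g\geq3$.
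\end{prop}
\begin{proof}
Let $v\colon\Omega_\phi\to L$ be a nonzero map and set $l=\deg L$. By compatibility with base change, nefness follows once we show that $l\geq0$ always holds.

\smallskip
{\em Case of $n=0$.} We use the notation of Section \ref{S:surface}. We have $\phi^*\Omega^1(\log\Delta)=\pi_*\omega^2$, and the residue at $e$ is evaluation at the node (cf.\ \cite{HM}). In other words, the residue of
\[
\Bigl(h_0(t)+\sum_{i>0}h_i(t)x^i+\sum_{i>0}h_{-i}(t)y^i\Bigr)\Bigl(\frac{dx}x\Bigr)^2
\]
is $h_0(t)$ modulo $t^{\ell_e}$. For an integer point $z$ of the closed edge $e$, the order of vanishing of this differential along $C_z$ is the least of the orders of its terms. In particular, it is at most the order of $h_0$. The function $f$ is non-negative, and is at least $w_e$ at the midpoint of a nonseparating edge and at the chosen end of a separating one. Therefore
\[
\pi_*\bigl(\omega^2(-\lfloor f\rfloor)\bigr)\subset\Omega_\phi .
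\]

Write $L=\O_B(\Lambda)$ and $G=\omega^{-1}(\lfloor f\rfloor+\pi^*\Lambda)$. By relative duality, $v$ defines a section of $R^1\pi_*G$ modulo torsion. Since $B$ is a curve, this section lifts to $H^1(S,G)$. Hence, for every choice of sides, the $\pi$-nef divisor $N_f=\omega-f-\pi^*\Lambda$ is adapted to the nonzero class in $H^1(C,\omega_C^{-1})$ determined by $v$.

Suppose that $l<\kappa/c_g$. By Proposition \ref{P:surface},
\[
\Av(N_f^2)\geq\gamma\kappa-2dl>0,
\]
so Lemma \ref{L:reider} applies. The divisor $Z$ does not depend on $f$. Averaging \eqref{E:reider}, we obtain
\begin{equation}\label{E:average}
(1-2\theta)\,\theta d\,(\beta\kappa-l)+\theta^2(\gamma\kappa-2dl)\leq0 .
\end{equation}
If $g\geq3$, both summands are positive. If $g=2$, then $\theta\geq1/4$, and the left-hand side of \eqref{E:average} equals
\[
\theta\Bigl(\bigl(\tfrac79\theta-\tfrac16\bigr)\kappa-2l\Bigr)\geq\theta\Bigl(\frac\kappa{36}-2l\Bigr)>0 .
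\]
Either way we have a contradiction.

\smallskip
In the remaining cases, we regard $v$ as a nonzero tangent vector to $\M_{g,n}$ at the generic point of $B$. We may forget marked points as long as its image stays nonzero.

\smallskip
{\em Case of $g=0$.} Some cross-ratio has nonzero derivative along $v$, so we may take $n=4$. Then $\Omega_\phi$ is a line bundle of degree $(1-3\cdot\frac13)\deg\phi=0$.

\smallskip
{\em Case of $g\geq2$ and $n>0$.} By the first case, we may assume that $v$ maps to zero in the tangent space of $\M_g$. Since $\M_{g,n}$ is open in a fiber power of the universal curve, we may also take $n=1$. Let $\sigma$ be the marked section of the unpointed family. The map $v$ factors through the image $Q$ of $\Omega_\phi$ in $\sigma^*\omega$.

The inclusion $Q\subset\sigma^*\omega$ can be strict only where $\sigma$ passes through a node $e$. There the pointed family has two nodes, with smoothing parameters $x$ and $y$, and with thicknesses $z$ and $\ell_e-z$ for some $z$. Each of $dx/x$ and $dy/y$ generates $\omega$. So the colength of $Q$ is at most $\frac16\min(z,\ell_e-z)\leq\frac13r_e(\sigma)$ if $e$ is nonseparating. If $e$ is separating, it is at most $\frac13\min(z,\ell_e-z)\leq\Av f_e(z)\leq\frac23r_e(\sigma)$. Lemma \ref{L:section} gives $\deg Q\geq0$ for $g\geq3$, and $\deg Q\geq\kappa/8-\delta_1/24\geq0$ for $g=2$.

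\smallskip
{\em Case of $g=1$.} For $n=1$, the line bundle $\Omega_\phi$ has degree $2\lambda-\delta/6=0$. As before, we may then assume that $n=2$ and that $v$ moves only the second section. It factors through the image $Q$ of $\Omega_\phi$ in $\sigma_2^*\bigl(\omega(\sigma_1)\bigr)$, where $\omega$ refers to the one-pointed family. The latter bundle has degree $\psi=\lambda+\sigma_1\cdot\sigma_2$.

Each singular fiber of the minimal resolution is a cycle of length $\ell_e$. Let $z_e\leq\ell_e/2$ be the distance between the two sections in this cycle. Counting colengths as above, including those at the points where the sections meet, we get
\[
\deg Q\geq\psi-\frac16\sum_ez_e-\frac13\,\sigma_1\cdot\sigma_2 .
\]
The argument of Lemma \ref{L:section}, applied to $\sigma_2-\sigma_1$, gives
\[
2\psi\geq\sum_e z_e(\ell_e-z_e)/\ell_e\geq\frac12\sum_e z_e.
\]
Also $\sigma_1\cdot\sigma_2\leq\psi$, because $\lambda\geq0$. Thus $\deg Q\geq(1-\frac23-\frac13)\psi=0$.
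\end{proof}

\subsection{Nefness result}
\begin{theorem}\label{T:nef}
Suppose that all orders in $\m$ are at least $3$ and, if $g\geq1$, that the order along $\Delta_\irr$ is at least $6$. Then the cotangent bundle of $\Mg{g,n}[\m]$ is nef.

Conversely, the cotangent bundle of $\Mg{g,n}[m_0,m_1]$ is not nef if $g\geq1$ and $m_0\leq5$, or if $g+n\geq4$ and $m_1\leq2$.
\end{theorem}
\begin{proof}
Let $B\to\Mg{g,n}[\m]$ be a morphism from a smooth projective curve, and let $\Omega$ be the pullback of the cotangent bundle. We are free to make finite base changes. Normalizing the family along the nodes of its generic fiber, we then obtain generically smooth families $\phi_i\colon B\to\Mg{g_i,n_i}$ whose thicknesses are divisible by $6$. The conormal sequence of the corresponding boundary stratum pulls back to
\begin{equation}\label{E:conormal}
0\to\bigoplus_eL_e\to\Omega\to\bigoplus_i\Omega_i\to0 .
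\end{equation}
Here $e$ runs over the nodes of the generic fiber, and $L_e$ is generated by $ds_e$. The bundle $L_e^{m_e}$ is the tensor product of the cotangent lines to the two branches of $e$. The $\psi$-classes are nef \cite{Ko,Ke} (see also \cite[Proposition 2.1]{Fe}), so $\deg L_e\geq0$.

The bundle $\Omega_i$ is the subsheaf of $\phi_i^*\Omega^1(\log\Delta)$ generated by $\phi_i^*\Omega^1$ and the forms $ds_e=m_e^{-1}s_e\,dt_e/t_e$, where $e$ now runs over the nodes of the fibers of $\phi_i$. The function $s_e$ vanishes on $B$ to order $\ell_e/m_e$. A node that is nonseparating in a fiber of $\phi_i$ is nonseparating in the whole curve. Our hypothesis therefore gives $\ell_e/m_e\leq w_e$, with $w_e$ computed for $\phi_i$. So $\Omega_i$ contains $\Omega_{\phi_i}$ as a subsheaf of full rank, and is nef by Proposition \ref{P:interior}. By \eqref{E:conormal}, $\Omega$ is nef.

For the converse, note that every one-parameter family lifts to the root stack after a finite base change. If $g\geq1$, attach a varying one-pointed curve of genus $1$ to a fixed curve, or to nothing if $(g,n)=(1,1)$. The corresponding quotient $\Omega_i$ is a line bundle of degree $(1/6-1/m_0)\delta$, with $\delta>0$. If $g+n\geq4$, take a varying four-pointed rational curve and put a marked point or a separate fixed tail at each of the four points. All nodes of the varying curve are separating, and $\deg\Omega_i=(1-3/m_1)\deg\phi_i$. These degrees are negative for $m_0\leq5$ and for $m_1\leq2$, respectively.
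\end{proof}

\subsection{Ampleness away from the boundary}
Without marked points, the lower bound in Proposition \ref{P:interior} produces symmetric differentials.

\begin{prop}\label{P:ample}
Let $g\geq2$ and let $\m$ satisfy the hypothesis of Theorem \ref{T:nef}. There are positive integers $j$ and $k$ such that the sections of $\Sym^j\Omega^1\otimes\O(-k\kappa)$ on $\Mg{g}[\m]$ have no common zero at a nonzero tangent vector of $\M_g$.
\end{prop}
\begin{proof}
Let $P$ be the coarse space of the bundle of rank one quotients of $\Omega^1$. Let $\xi$ be its tautological $\QQ$-divisor, and $\partial\subset P$ the preimage of the boundary. The class $\xi$ is nef, and $H=\xi+r\kappa$ is ample for $r\gg0$. Put $\epsilon=1/(1+rc_g)$. By Proposition \ref{P:interior}, the class $\xi-\epsilon H$ is non-negative on all irreducible curves not contained in $\partial$.

Let $W\not\subset\partial$ be a subvariety of dimension $s>0$. Each class $\xi^iH^{s-1-i}\cdot W$ is a limit of complete intersections of ample $\QQ$-divisors on $W$, which can be chosen to have no component in $\partial$. Hence $\xi^{i+1}H^{s-1-i}\cdot W\geq\epsilon\,\xi^iH^{s-i}\cdot W$ for $0\leq i<s$, and so $\xi^s\cdot W>0$. By Nakamaye's theorem, valid for projective schemes over any field \cite{Bi}, the augmented base locus of a nef divisor is the union of the subvarieties on which its top self-intersection vanishes. Thus the augmented base locus of $\xi$ lies in $\partial$. So does the stable base locus of $\xi-\epsilon'\kappa$, for small rational $\epsilon'>0$.
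\end{proof}

\section{Hyperbolicity of $\Mg{g,n}[\m]$}
\label{S:hyperbolic}

In this section the base field is $\CC$. We call a proper stack {\em hyperbolic} if every holomorphic map to it from $\CC$ induces a constant map to the coarse space. By Brody's theorem, a projective variety finite over such a stack is Kobayashi hyperbolic.

\begin{theorem}\label{T:hyperbolic}
Suppose that all orders in $\m$ are at least $4$ and, if $g\geq1$, that the order along $\Delta_\irr$ is at least $7$. Then $\Mg{g,n}[\m]$ is hyperbolic.

Conversely, $\Mg{g,n}[m_0,m_1]$ is not hyperbolic if $g\geq1$ and $m_0\leq6$, or if $g+n\geq4$ and $m_1\leq3$.
\end{theorem}
\begin{proof}
Given a map from $\CC$, normalize the corresponding family along the nodes that persist in all fibers. No base change is needed, since $\CC$ is simply connected. It is then enough to show that a generically smooth family $\phi\colon\CC\to\Mg{g,n}$ has constant moduli if all its nodes have thickness at least $4$ and its nonseparating nodes have thickness at least $7$. These conditions are preserved by forgetting marked points.

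\smallskip
{\em Case of $g\geq2$.} We may take $n=0$: once the unpointed family is trivial, each section is a holomorphic map from $\CC$ to a curve of genus $g$, and so is constant. Suppose that $\phi$ is nonconstant, and let $X=\Mg{g}[6,3]$. By Proposition \ref{P:ample}, there is a section $\eta$ of $\Sym^j\Omega^1_X\otimes\O(-k\kappa)$ with $\eta(\phi')\not\equiv0$. Since $\kappa$ is ample, $\O(k\kappa)$ has a hermitian metric whose curvature $\Theta$ is a K\"ahler form on the orbifold $X$.

On the open set where the fibers are smooth, put $u=\|\eta(\phi')\|^{2/j}$. Let $\zeta$ be the coordinate on $\CC$. As $X$ is compact, there is an $\epsilon>0$ such that
\begin{equation}\label{E:curvature}
i\partial\bar\partial\log u\geq\frac1j\,\phi^*\Theta\geq\epsilon\,u\;i\,d\zeta\wedge d\bar\zeta .
\end{equation}
Near a singular fiber, say at $\zeta=0$, the map $\phi$ has a multivalued lift to a chart of $X$. Its coordinates $s_e$ are units times $\zeta^{w_e}$, with $w_e\geq1$ given by \eqref{E:weights}, and its other coordinates are holomorphic. So the lift has bounded derivative, and $u$ is locally bounded. Consequently $\log u$ extends to a subharmonic function satisfying \eqref{E:curvature} on all of $\CC$. The Ahlfors--Schwarz lemma \cite[\S3]{Dem}, applied to discs of growing radius, gives $u=0$. This contradicts the choice of $\eta$.

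\smallskip
{\em Case of $g\leq1$.} By Nevanlinna's second main theorem, if a nonconstant meromorphic function takes certain distinct values only with multiplicities at least $k_1,\dots,k_s$, then $\sum(1-1/k_i)\leq2$. For $g=0$, every cross-ratio has multiplicities at least $(4,4,4)$, and so is constant. For $g=1$, the $j$-invariant has multiplicities at least $(2,3,7)$, and so is constant. Each function $\wp(\sigma_i-\sigma_1)$, for $i\geq2$, then has multiplicities at least $(2,2,2,8)$, and is constant as well.

\smallskip
For the converse, use the two families from the end of the proof of Theorem \ref{T:nef}. They are parameterized by gerbes over the orbifold lines of signatures $(2,3,m_0)$ and $(m_1,m_1,m_1)$. In the stated ranges these orbifolds have non-negative Euler characteristic, and so receive nonconstant maps from $\CC$. Such maps lift to the gerbes because $\CC$ is contractible.
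\end{proof}

\section{Algebraic curves in arbitrary characteristic}

\subsection{Szpiro's inequality}
Consider a generically smooth stable family of genus $g\geq2$ with nonzero Kodaira--Spencer class, over a curve $B$ of genus $b$. Szpiro \cite{Sz} proved that $\kappa\leq4g(g-1)(2b-2+s)$, where $s$ is the number of singular fibers. At the cost of a bounded factor, one can leave out every fiber whose nonseparating nodes have thickness at least $6$ and whose separating nodes have thickness at least $3$.

\begin{theorem}\label{T:szpiro}
For a family as above, with arbitrary thicknesses, define $w_e$ by \eqref{E:weights}. For $x\in B$, let $\epsilon_x$ be the largest of $0$ and the numbers $1-w_e$, where $e$ runs over the nodes above $x$. Then
\[
\kappa\leq c_g\Bigl(2b-2+\sum_{x\in B}\epsilon_x\Bigr).
\]
\end{theorem}
\begin{proof}
Choose a finite cover $\nu\colon B'\to B$ whose ramification indices over the points with singular fiber are divisible by $6$. The Kodaira--Spencer map $\phi^*\Omega^1(\log\Delta)\to\Omega^1_B(\log)$ takes regular forms to regular forms, and takes $dt_e/t_e$ to a form with at most a simple pole. Its pullback to $B'$, as a map of vector bundles, therefore restricts to a nonzero map from $\Omega_{\phi\circ\nu}$ to the line bundle $\nu^*(K_B+\sum\epsilon_xx)$. Now apply Proposition \ref{P:interior} and divide by $\deg\nu$.
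\end{proof}

\subsection{Rational curves}
In positive characteristic, a variety of general type can be unirational. A nef cotangent bundle excludes this.

\begin{prop}
If $\m$ satisfies the hypothesis of Theorem \ref{T:nef}, then a projective variety finite over $\Mg{g,n}[\m]$ contains no rational curves. In particular, none of its subvarieties is uniruled, even inseparably.
\end{prop}
\begin{proof}
A rational curve would give a morphism $\PP^1\to\Mg{g,n}[\m]$ with nonconstant moduli. A morphism with zero differential factors through Frobenius, so we may assume that the differential is nonzero. It is then a nonzero map from a nef bundle to $\O_{\PP^1}(-2)$, which is impossible.
\end{proof}

\subsection{Further questions}
Theorem \ref{T:nef} is sharp when the separating boundary divisors all have the same order. We do not know exactly which order vectors give a nef cotangent bundle when some, but not all, of these orders are below $3$. Our results also leave open whether $\M_g$ itself can be inseparably uniruled for large $g$.

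\end{document}
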